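# Counting bulk probes in AdS₃/CFT₂: light rings and the quantum BTZ black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary-anchored geodesics compute entanglement entropies and correlators of heavy operators. We solve the two-point boundary problem for these geodesics on every branch of the neutral, non-extremal quantum BTZ (quBTZ) black hole, static or rotating. Each winding class contains at most one space-like geodesic. It contains one exactly when the displacement of the endpoints lies in an explicit convex region, bounded by the boundary light cone and the endpoints of bulk null geodesics. The same classification holds for Schwarzschild-AdS in every dimension. For the charged quBTZ black hole we find the exact charge above which uniqueness fails, and a second exact threshold above which the unwrapped endpoints can be time-like separated. We also prove two conjectures of He and Yang. In particular, any two boundary points of a static spherical AdS black hole are joined by infinitely many space-like geodesics, whether or not there is a photon sphere.

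## 1 Introduction

In the AdS/CFT correspondence [1], geodesics with both ends on the boundary approximate two-point functions of heavy operators [2]. In three bulk dimensions they also compute entanglement entropy [3], and its time-like extension [4] has renewed interest in geodesics with time-like separated endpoints. All these applications require knowing which pairs of boundary points are joined by a geodesic, and by how many.

He and Yang [5] observed that in Schwarzschild-AdS a space-like geodesic can join time-like separated points by winding around the horizon. They made two conjectures. The first, for which they gave numerical evidence but no proof, is that any two boundary points of that spacetime are joined by a space-like geodesic. The second is that a photon sphere always allows some time-like separated pair to be joined by a space-like or null geodesic.

Lasso Andino, León-Arteaga and Ramírez-Ulloa [6] studied the static quBTZ black hole [7] and its charged version [8]. For selected parameters they found conditions for a turning point and computed the separation of the endpoints numerically. They also related photon spheres to the existence of turning points. Their analysis leaves open which pairs of points are reached and whether the geodesic is unique.

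We answer both questions. Our main result, Theorem 2, says that the map from the energy and angular momentum of a space-like geodesic to the displacement of its endpoints is a diffeomorphism onto an explicit convex region. The proof uses the fact that quantum backreaction reverses the sign of the null convergence condition. Theorem 3 determines exactly when electric charge spoils the result, and Theorem 4 proves the two conjectures.

Several ingredients come from earlier work. Endpoints of null and space-like geodesics in Schwarzschild-AdS₅ were studied by Hubeny, Liu and Rangamani [9], who introduced the bulk cone, and the role of the photon sphere in it was developed in [10]. The Legendre relation between the radial action and geodesic length is familiar from WKB analysis [11]. Engelhardt and Fischetti [12] wrote the deviation equation of an extremal surface as a cooperative system and applied the maximum principle under the null convergence condition. We use their idea with the opposite curvature sign, together with the Killing fields. Geodesics between *bulk* points of stationary spacetimes have long been obtained variationally [13]. Our minimization is instead over the two conserved charges.

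In Section 2 we prove a general existence theorem. Section 3 treats the quBTZ black hole and Section 4 its charged counterpart. Section 5 concerns photon spheres, and Section 6 contains final comments. Technical computations are in the appendices.

## 2 Geodesics anchored in the boundary

We set the AdS radius to one and consider a black hole exterior $r>r_+>0$ with metric

$$ds^2=-N^2dt^2+\frac{dr^2}{H}+r^2(d\phi-\omega\,dt)^2 .\tag{2.1}$$

The functions $N^2,H,\omega$ of $r$ are smooth on $[r_+,\infty)$. Both $N^2$ and $H$ are positive for $r>r_+$ and have simple zeros at $r_+$. If $\omega=0$ we also allow double zeros. At infinity we require $N^2=r^2+O(1)$, $H=r^2+O(1)$ and $\omega=O(r^{-2})$.

Let $P=(E,L)$ be the energy and angular momentum of a geodesic, and let $\mathcal K=1$ in the space-like case and $\mathcal K=0$ in the null case. Then

$$\dot t=\frac{E-\omega L}{N^2},\qquad \dot\phi=\frac L{r^2}+\omega\dot t,\qquad \dot r^2=HQ,\qquad Q=\mathcal K-\frac{L^2}{r^2}+\frac{(E-\omega L)^2}{N^2}.\tag{2.2}$$

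Time-like geodesics do not reach the boundary. Following [5,6], a geodesic is of *Type $\mathcal C$* if it leaves the boundary and returns to it without reaching the horizon. This happens exactly when $Q$ is positive at large $r$ and its largest zero $r_t>r_+$ is simple. The displacement of the endpoints is then

$$y=(\Delta t,\Delta\phi)=2\int_{r_t}^\infty(\dot t,\dot\phi)\,\frac{dr}{\sqrt{HQ}}.\tag{2.3}$$

There is no turning point for $L=0$, and reversing a geodesic sends $(P,y)$ to $(-P,-y)$. We therefore take $L>0$.

The angle $\Delta\phi$ is *unwrapped*, so it records the winding. The endpoints are time-like separated on the covering plane if $|\Delta t|>|\Delta\phi|$. They are time-like separated on the cylinder $\phi\sim\phi+2\pi$ under the weaker condition $|\Delta t|>\operatorname{dist}(\Delta\phi,2\pi\mathbb Z)$.

Now take $\mathcal K=1$, and define the closed set

$$\mathcal P=\Big\{(E,L):\ |E-\omega L|\le N\sqrt{L^2/r^2-1}\ \text{ for some } r\in[r_+,L]\Big\}.\tag{2.4}$$

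For $P\in\mathcal P$ let $r_t(P)$ be the largest such $r$. Then $Q>0$ for $r>r_t$. Since $\omega-\omega(r_+)=o(N)$ at the horizon, $r_t=r_+$ only at the *tip* $P_+=(\omega(r_+)r_+,\,r_+)$. Everywhere else $r_t$ is the largest zero of $Q$. Type $\mathcal C$ geodesics correspond to the open subset $\mathcal D\subset\mathcal P$ where this zero is simple.

On $\mathcal P$ we introduce the renormalized radial action and its tilt by a displacement $y$:

$$S(P)=2\int_{r_+}^\infty\Big[\mathbf 1_{r>r_t}\sqrt{Q/H}-\frac1r\Big]dr,\qquad F_y(P)=S(P)-E\Delta t+L\Delta\phi.\tag{2.5}$$

**Lemma 1.**

(a) $S$ is finite and lower semicontinuous on $\mathcal P$, and $S\ge-2\log L-C$ for a constant $C$.

(b) $S$ is smooth on $\mathcal D$, where $\nabla S=(\Delta t,-\Delta\phi)$.

(c) If $P\in\mathcal P\setminus\mathcal D$, then $\lambda P\in\mathcal P$ for $\lambda>1$, and $[S(\lambda P)-S(P)]/(\lambda-1)\to-\infty$ as $\lambda\downarrow1$.

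The proof is in Appendix A. By (c), every local minimum of $F_y$ on $\mathcal P$ lies in $\mathcal D$. By (b), it is then a Type $\mathcal C$ geodesic with displacement $y$. The identity $Q-E\dot t+L\dot\phi=1$ shows that the critical value of $F_y$ is the renormalized length of that geodesic.

The extreme angular velocities of light in the exterior are

$$\Omega_+=\sup_r\Big(\omega+\frac Nr\Big)\ge1,\qquad \Omega_-=\inf_r\Big(\omega-\frac Nr\Big)\le-1 .$$

**Theorem 1.** *Every $y$ with $\Delta\phi>\max(\Omega_+\Delta t,\Omega_-\Delta t)$ is the displacement of a space-like geodesic of Type $\mathcal C$. If $\phi\sim\phi+2\pi$, any two boundary points are joined by infinitely many such geodesics.*

*Proof.* On $\mathcal P$ we have $\Omega_-L\le E\le\Omega_+L$. Hence

$$F_y\ge L\big[\Delta\phi-\max(\Omega_+\Delta t,\Omega_-\Delta t)\big]-2\log L-C,$$

which tends to $+\infty$ as $P\to\infty$. A lower semicontinuous function with this property attains its minimum on the closed set $\mathcal P$, and the minimum is the required geodesic. For the last statement, apply this to $(\Delta t,\Delta\phi+2\pi n)$ for all large $n$. ∎

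The last statement also holds for an identification by a vector $(t_0,\phi_0)$ that is space-like at every radius $r\ge r_+$ and on the boundary. Taking $\phi_0>|t_0|$, continuity gives $\phi_0-\omega t_0>N|t_0|/r$ on $[r_+,\infty]$. Thus $(t_0,\phi_0)$ itself satisfies the inequality of the theorem.

## 3 The quantum BTZ black hole

From now on $x=r^2$, and primes denote $d/dx$. We specialize (2.1) to

$$N^2=H=x-m(x)+\frac{a^2}{x},\qquad \omega=\frac ax .\tag{3.1}$$

We write $Z=xH$. We assume that its largest zero $x_+=r_+^2>0$ is simple, and that $m$ is bounded and real analytic on $[x_+,\infty)$.

The neutral quBTZ black hole has

$$m=m_\infty+\frac\mu r,\qquad \mu\ge0 .\tag{3.2}$$

In the static case $a=0$, $m_\infty=8\mathcal G_3M$ and $\mu=\ell F(M)$, in the notation of [6,7]. The rotating solution [7] also has the form (3.1)–(3.2), in coordinates in which the periodic identification is a translation of both $t$ and $\phi$. We work on the covering space, so the identification matters only when listing the lifts of an endpoint.

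For a null vector $k$, Appendix B gives

$$\operatorname{Ric}(k,k)=-2x\,m''\,e(k)^2,\qquad e=r(d\phi-\omega\,dt).\tag{3.3}$$

The only property of (3.2) that we use is

$$m''\ge0\quad\text{on }[x_+,\infty),\tag{3.4}$$

which implies $\operatorname{Ric}(k,k)\le0$. We assume (3.4) throughout this section. Since $m$ is bounded, it follows that $m'\le0$ and that $m$ has a limit $m_\infty$.

With $R=ZQ$, equations (2.2) give $\dot x^2=4R$ and

$$R=\mathcal KZ+(E^2-L^2)x+mL^2-2aEL,\qquad Q'=\dot\phi^2-(1-m')\,\dot t^2 .\tag{3.5}$$

### 3.1 Null geodesics

Normalize $P=(\Omega,1)$. Then $R$ becomes

$$R_0=(\Omega^2-1)x+m-2a\Omega ,$$

which is convex in $x$. It is negative exactly when $|\Omega-\omega|<N/r$, and the union of these intervals of $\Omega$ over all radii is $(\Omega_-,\Omega_+)$.

For $|\Omega|\le1$, $R_0$ is non-increasing, so there is no turning point. For $|\Omega|>1$, $R_0$ tends to $+\infty$, and it has a simple largest zero $x_0>x_+$ exactly when it is negative somewhere in the exterior. Null geodesics of Type $\mathcal C$ therefore exist precisely for

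$$\Omega\in(\Omega_-,-1)\cup(1,\Omega_+).\tag{3.6}$$

Setting $\Omega=\pm1$ in $R_0$ shows that $|\Omega_\pm|>1$ if and only if $\pm2a>m_\infty$. In that case $\Omega_\pm$ is attained at a finite radius outside the horizon, and it is the angular velocity of a light ring.

Define the null action by $S_0=0$ on $[-1,1]$ and, on the set (3.6), by

$$S_0(\Omega)=\int_{x_0}^\infty\frac{\sqrt{R_0}}Z\,dx .$$

Differentiating gives the displacement of the null geodesic:

$$\Delta t=\frac{dS_0}{d\Omega},\qquad \Delta\phi=\Omega\,\Delta t-S_0 .\tag{3.7}$$

Set

$$\tau_\pm=\frac{\pi}{\sqrt{\pm2a-m_\infty}}\quad\text{if }\pm2a>m_\infty,\qquad \tau_\pm=\infty\quad\text{otherwise.}$$

When $\tau_\pm$ is finite, $\Delta t\to\pm\tau_\pm$ as $\Omega\to\pm1$, and $\Delta t\to\pm\infty$ as $\Omega\to\Omega_\pm$ (Appendix B). Finally, let

$$\Phi(\tau)=\sup_{\Omega_-<\Omega<\Omega_+}\big[\Omega\tau-S_0(\Omega)\big]\ \ge|\tau| .\tag{3.8}$$

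### 3.2 Space-like geodesics

**Theorem 2.** *Assume (3.1) and (3.4).*

*(i) The map $P\mapsto y$ is a diffeomorphism from $\mathcal D$ onto the convex region*

$$\mathcal W=\{(\Delta t,\Delta\phi):\ \Delta\phi>\Phi(\Delta t)\}.$$

*A displacement is therefore realized by exactly one space-like geodesic if it lies in $\mathcal W\cup(-\mathcal W)$, and by none otherwise.*

*(ii) $\Phi(\tau)=|\tau|$ for $-\tau_-\le\tau\le\tau_+$. For all other $\tau$ we have $\Phi(\tau)>|\tau|$, and this part of the graph of $\Phi$ is traced exactly once by the null geodesics of Type $\mathcal C$ with $L>0$.*

*(iii) The renormalized length is a strictly concave function on $\mathcal W$.*

We first describe $\mathcal P$, then show that the endpoint map has no critical points, and finally compute its image.

**The allowed charges.** For $\mathcal K=1$ we have $R>0$ when $x>L^2$, and

$$R''=2(1-m')+m''(L^2-x).\tag{3.9}$$

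The next lemma does not assume (3.4), since we also need it in Section 4.

**Lemma 2.** *Suppose that for $r_+<L<L_*$ both $1-m'$ and $R''$ are positive on $[x_+,L^2]$. In this range of $L$,*

$$\mathcal P=\{E_-(L)\le E\le E_+(L)\},\qquad \mathcal D=\{E_-(L)<E<E_+(L)\}.$$

*The curves $E_\pm$ are smooth and meet at the tip. They consist of circular geodesics at some $x_c\in(x_+,L^2)$, on which $\pm\dot t>0$ and*

$$\frac{dE_\pm}{dL}=\frac{\dot\phi}{\dot t},\qquad \Big(\frac{dE_\pm}{dL}\Big)^2=1-m'(x_c),\qquad \frac{d^2E_\pm}{dL^2}=-\frac{m''}{\dot t\,R''}\Big|_{x_c}.\tag{3.10}$$

*Proof.* By (2.4), $E_\pm$ are the maximum and minimum over $[x_+,L^2]$ of

$$\frac{aL\pm\sqrt{Z(L^2-x)}}{x}.$$

The extremum is attained in the interior, because the square root has infinite slope at both ends. Since $R$ is strictly convex, $P\in\mathcal D$ if and only if $R<0$ somewhere, that is, if and only if $E_-<E<E_+$.

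The two boundary curves are characterized by $R=R'=0$. On them $\partial_ER=2Z\dot t\neq0$ and $R''>0$, so the implicit function theorem makes $E_\pm$ and $x_c$ smooth in $L$.

Write $\nu=dE_\pm/dL$. From $\partial_LR=-2Z\dot\phi$ we get $\nu=\dot\phi/\dot t$, and $Q'=0$ gives $\nu^2=1-m'$. Now differentiate $R'=0$, using $\partial_ER'=2E$, $\partial_LR'=-2L(1-m')$ and $L\dot\phi-E\dot t=1$:

$$\frac{dx_c}{dL}=\frac{2\nu(\nu L-E)}{R''}=\frac{2\nu}{\dot t\,R''}.$$

Differentiating $\nu^2=1-m'(x_c)$ gives the last formula in (3.10). ∎

Under (3.4) the lemma holds with $L_*=\infty$. The curve $E_+$ is concave and $E_-$ is convex, so $\mathcal P$ is convex and $\mathcal D$ is its interior.

**Absence of conjugate endpoints.**

**Lemma 3.** *Under (3.4), the differential of $P\mapsto y$ is invertible everywhere on $\mathcal D$.*

*Proof.* Fix $P\in\mathcal D$. Let $u$ be the unit tangent of the geodesic, and let $s$ be the length measured from the turning point.

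*Step 1: Killing fields have time-like normal parts.* For $|\Omega|\le1$ let $\xi_\Omega=\partial_t+\Omega\partial_\phi$. Its component normal to $u$ satisfies

$$-|\xi_\Omega^\perp|^2=(E-\Omega L)^2+(1-\Omega^2)x-m+2a\Omega ,\tag{3.11}$$

which is non-decreasing in $x$.

At the turning point $u$ is a space-like vector in the Lorentzian plane spanned by $\partial_t$ and $\partial_\phi$. There $Q'>0$, so (3.5) and $m'\le0$ give $|\dot\phi|>|\dot t|$. Thus $u$ is not parallel to $\xi_\Omega$, and (3.11) is positive at the turning point. It is therefore positive along the whole geodesic. By connectedness, all the vectors $\xi^\perp_\Omega$ have the same time orientation.

Choose parallel null normals $k,l$ with that orientation and with $\langle k,l\rangle=-1$. Then $\partial_t^\perp=\alpha_0k+\beta_0l$ with $\alpha_0,\beta_0>0$. The cases $\Omega=\pm1$ give

$$|\langle\partial_\phi,k\rangle|<|\langle\partial_t,k\rangle|,\qquad |\langle\partial_\phi,l\rangle|<|\langle\partial_t,l\rangle| .\tag{3.12}$$

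*Step 2: the Jacobi equation.* In three dimensions the Riemann tensor satisfies $\langle\mathrm{Rm}(k,u)u,k\rangle=\operatorname{Ric}(k,k)$, and likewise for $l$. The normal part $\alpha k+\beta l$ of a Jacobi field $J$ therefore obeys

$$\ddot\alpha=K\alpha+\operatorname{Ric}(l,l)\,\beta,\qquad \ddot\beta=K\beta+\operatorname{Ric}(k,k)\,\alpha,\qquad K=\langle\mathrm{Rm}(l,u)u,k\rangle .$$

Since $\partial_t$ is Killing, $(\alpha_0,\beta_0)$ is a solution. The ratios

$$w_1=\frac\alpha{\alpha_0}=\frac{\langle J,l\rangle}{\langle\partial_t,l\rangle},\qquad w_2=\frac\beta{\beta_0}=\frac{\langle J,k\rangle}{\langle\partial_t,k\rangle}$$

consequently satisfy

$$\frac d{ds}(\alpha_0^2\dot w_1)=c_1(w_1-w_2),\qquad \frac d{ds}(\beta_0^2\dot w_2)=c_2(w_2-w_1).\tag{3.13}$$

Here $c_1=-\alpha_0\beta_0\operatorname{Ric}(l,l)$ and $c_2=-\alpha_0\beta_0\operatorname{Ric}(k,k)$. Both are non-negative by (3.3).

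*Step 3: the maximum principle.* Suppose that a variation $\delta P$ has $\delta y=0$. Vary the geodesic keeping its turning point at $t=\phi=0$, and let $J$ be the resulting Jacobi field. For $s\ne0$,

$$J=\delta t\,\partial_t+\delta\phi\,\partial_\phi+(\text{a multiple of }u),$$

where $\delta t$ and $\delta\phi$ are taken at fixed $x$. These tend to $\pm\delta y/2=0$ as $s\to\pm\infty$. By (3.12), $|w_i|\le|\delta t|+|\delta\phi|$, so $w_1,w_2\to0$ at both ends.

If $\max(w_1,w_2)$ is positive somewhere, it attains a maximum $w_*>0$, say $w_1(s_0)=w_*$. Then $h=w_*-w_1\ge0$ vanishes at $s_0$, and (3.13) gives

$$\frac d{ds}(\alpha_0^2\dot h)=c_1h-c_1(w_*-w_2)\le c_1h .$$

The strong maximum principle forces $h\equiv0$, which contradicts $w_1\to0$. The same argument applies to $-w_1,-w_2$, so $J$ is tangent to the geodesic. A tangent Jacobi field does not change the conserved charges of a unit-speed geodesic. Hence $\delta P=0$. ∎

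**The set of endpoints.**

*Proof of Theorem 2.* By Lemma 3 the Hessian of $S$ is non-degenerate on the connected set $\mathcal D$. It is non-negative at any minimum found in Theorem 1, so it is positive definite everywhere. Thus $S$ is strictly convex on the convex set $\mathcal D$, and $P\mapsto y$ is a diffeomorphism onto its image.

For $P\in\mathcal P$ and $\lambda>1$, the function $Q$ of $\lambda P$ is negative somewhere, so $\lambda P\in\mathcal D$. Lemma 1(a),(c) give $S(\lambda P)\to S(P)$ as $\lambda\downarrow1$. Extended by $+\infty$ outside $\mathcal P$, $S$ is therefore a lower semicontinuous convex function on $\mathbb R^2$. A displacement $y$ lies in the image if and only if $F_y$ has a minimum, which is then unique.

We use a standard fact [14, Theorems 8.5 and 27.1(d)]. A proper lower semicontinuous convex function $F$ has a non-empty bounded set of minima if and only if its recession function

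$$F^\infty(V)=\lim_{\lambda\to\infty}\frac{F(P_0+\lambda V)}{\lambda}$$

is positive for every $V\neq0$. The recession function is itself convex and lower semicontinuous. It does not depend on the point $P_0$, provided $F(P_0)$ is finite.

Since $\mathcal P$ lies in the cone $\Omega_-L\le E\le\Omega_+L$, we have $S^\infty=+\infty$ outside that cone. Let $V=(\Omega,1)$ with $\Omega_-<\Omega<\Omega_+$. For large $\lambda$ we have $\lambda V\in\mathcal D$, with $Q=1+\lambda^2Q_0$ and $Q_0=R_0/Z$. The set where $Q_0<0$ is an interval containing $r_t$, and $r_t\le\lambda$. For $r>r_t$,

$$\Big|\sqrt Q-\lambda\sqrt{\max(Q_0,0)}\Big|\le1 .$$

The range $r<\lambda$ therefore contributes $O(\log\lambda)$ to $S(\lambda V)-\lambda S_0(\Omega)$. The range $r>\lambda$ contributes $O(1)$, because $Q_0=O(r^{-2})$. Hence $S^\infty(\Omega,1)=S_0(\Omega)$, and in particular $S_0$ is convex.

The criterion now reads

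$$\Delta\phi>\Omega\,\Delta t-S^\infty(\Omega,1)\quad\text{for all }\Omega\in[\Omega_-,\Omega_+].$$

The right-hand side is concave and upper semicontinuous in $\Omega$. It attains its maximum, which equals its supremum $\Phi(\Delta t)$ over the open interval. This proves (i).

For (ii), suppose $\tau_+<\infty$. On $(1,\Omega_+)$ the function $dS_0/d\Omega$ is non-decreasing and analytic, and it runs from $\tau_+$ to $\infty$. It is therefore strictly increasing. For $0\le\tau\le\tau_+$ the supremum (3.8) is attained at $\Omega=1$. For $\tau>\tau_+$ it is attained only at the unique $\Omega>1$ with $dS_0/d\Omega=\tau$, and by (3.7) it equals $\Delta\phi$ for that null geodesic. If $\tau_+=\infty$, then $\Omega_+=1$ and $\Phi(\tau)=\tau$ for all $\tau\ge0$. Negative $\tau$ follows from $(t,a)\to(-t,-a)$.

Finally, the renormalized length has gradient $(-E,L)$ with respect to $y$. Its Hessian is congruent to $-(\operatorname{Hess}S)^{-1}$, which proves (iii). ∎

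### 3.3 The branches

For the static black hole $\Phi$ is even. Two boundary points with separation $(\Delta t,\theta)$ are joined by exactly one space-like geodesic for each integer $n$ with

$$|\theta+2\pi n|>\Phi(\Delta t),\tag{3.14}$$

and by no others. The length increases with $|\theta+2\pi n|$, so the shortest geodesic has the smallest admissible value.

**Case $M\ge0$** (branches 1b and 2, and $\kappa=0$). There are no null geodesics of Type $\mathcal C$, and $\Phi(\tau)=|\tau|$. The count is exactly that of the classical BTZ black hole, at any strength of backreaction.

**Case $M<0$, $\mu>0$** (branch 1a). There is a light ring at $r=3\mu/(2|m_\infty|)$, and

$$\Omega_\pm^2=1+\frac{4|m_\infty|^3}{27\mu^2},\qquad \tau_\pm=\frac\pi{\sqrt{|m_\infty|}} .$$

The boundary of $\mathcal W$ follows the light cone up to $|\Delta t|=\tau_+$ and the bulk cone afterwards. No real geodesic of Type $\mathcal C$ has its unwrapped displacement strictly between the two cones.

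**Rotating case.** The two sides of $\mathcal W$ behave independently. The side $\pm\Delta t>0$ leaves the light cone exactly when $\pm2a>m_\infty$. No restriction on the angular velocity of the horizon is needed.

In all cases every geodesic of Type $\mathcal C$ has $|\Delta t|<|\Delta\phi|$, so time-like separation on the cylinder comes only from winding. This rules out the ratios $|\Delta t/\Delta\phi|>1$ reported for neutral black holes in Section 3.2 of [6]. The angular integral printed in Section 2 of [6] has an extra factor $1/r$ compared with (2.3), which may explain the difference.

## 4 The charged quantum BTZ black hole

The charged solution [8] has the form (3.1) with

$$m=m_\infty+\frac\mu r-\frac{q^2}{r^2},\qquad m'=\frac{2q^2-\mu r}{2r^4},\qquad m''=\frac{3\mu r-8q^2}{4r^6}.\tag{4.1}$$

Here $\mu\ge0$, and $q^2$ denotes the full coefficient of $r^{-2}$, written $\Delta^4q^2\ell^2$ in [6].

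**Theorem 3.** *Consider the non-extremal metric (3.1), (4.1).*

*(i) Space-like geodesics of Type $\mathcal C$ are determined by their displacement if and only if $8q^2\le3\mu r_+$. In that case Theorem 2 holds.*

*(ii) If $2q^2>\mu r_+$, there are space-like geodesics of Type $\mathcal C$ with $|\Delta t|>|\Delta\phi|$.*

*(iii) If $a=0$ and $2q^2\le\mu r_+$, every space-like or null geodesic of Type $\mathcal C$ has $|\Delta t|<|\Delta\phi|$.*

*Proof.* If $8q^2\le3\mu r_+$, then (3.4) holds and Theorem 2 applies. If $2q^2\le\mu r_+$, then $m'\le0$ in the exterior, and (iii) follows from Appendix C. The remaining statements come from geodesics near the tip.

Non-extremality gives $H'(x_+)>0$, and hence $v^2:=1-m'(x_+)>0$. By (3.9), Lemma 2 holds for some $L_*>r_+$.

Suppose that $L_1\in(r_+,L_*)$ and $\Omega$ satisfy $dE_+/dL<\Omega$ on $(r_+,L_1]$. On the compact set $\mathcal P\cap\{L\le L_1\}$, the function $\Omega L-E$ has its only minimum at the tip. Take $y=\tau(1,\Omega)$, so that

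$$F_y=S+\tau(\Omega L-E).$$

The action $S$ is bounded below on this set and finite at the tip. For all large $\tau$, the minimum of $F_y$ on the set therefore has $L<L_1$, and it is a local minimum on $\mathcal P$. We conclude:

$$\text{for all large }\tau,\ \text{a space-like geodesic with }L<L_1\text{ has displacement }\tau(1,\Omega).\tag{4.2}$$

If $2q^2>\mu r_+$, then $v<1$. By (3.10), $|dE_+/dL|\to v$ at the tip. We may thus apply (4.2) with $v<\Omega<1$ and $L_1$ close to $r_+$. This proves (ii).

If $8q^2>3\mu r_+$, then $m''(x_+)<0$, and (3.10) shows that $dE_+/dL$ is strictly increasing near the tip. Choose $L_1<L_2$ in this range, and choose $\Omega$ strictly between the slopes at $L_1$ and $L_2$. Then (4.2) applies.

Consider also the geodesics with $P=(E_+(L)-\epsilon,L)$ and $L_1\le L\le L_2$. As $\epsilon\downarrow0$, $R$ acquires a double zero at $x_c$. By Fatou's lemma, the length spent in any neighborhood of $x_c$ diverges, while the rest of the integral (2.3) stays bounded. Hence

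$$\Delta t\to+\infty,\qquad \frac{\Delta\phi}{\Delta t}\to\frac{\dot\phi}{\dot t}\Big|_{x_c}=\frac{dE_+}{dL}.$$

The same argument applies along any convergent sequence of values of $L$, so both limits are uniform on $[L_1,L_2]$. For small $\epsilon$, the intermediate value theorem gives $L\in(L_1,L_2)$ with $\Delta\phi/\Delta t=\Omega$. This geodesic has displacement $\tau(1,\Omega)$ with $\tau$ arbitrarily large. By (4.2), a second geodesic, with $L<L_1$, has the same displacement. This completes (i). ∎

The static charged black hole therefore has three regimes.

| Charge | Unique in each winding class | Time-like on the covering plane |
|---|---|---|
| $q^2\le\frac38\mu r_+$ | yes | never |
| $\frac38\mu r_+<q^2\le\frac12\mu r_+$ | no | never |
| $q^2>\frac12\mu r_+$ | no | for some geodesics |

For $a=0$ the Hawking temperature satisfies $v^2=2\pi T/r_+$. The last regime is thus $2\pi T<r_+$, which includes all black holes close enough to extremality.

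## 5 Light rings in the bulk

Consider a smooth static, spherically symmetric spacetime of dimension $d+1\ge3$,

$$ds^2=-N^2dt^2+\frac{dr^2}{H}+r^2d\Omega^2_{d-1},$$

with $N^2=r^2+O(1)$ and $H=r^2+O(1)$ at infinity. A photon sphere is a critical point of $U=N^2/r^2$.

**Theorem 4.** *(i) If the spacetime has a horizon as in Section 2, any two boundary points are joined by infinitely many space-like geodesics.*

*(ii) If instead it has a regular centre and a photon sphere, there are null geodesics of Type $\mathcal C$ with arbitrarily large $\Delta t$. Their endpoints are time-like separated once $\Delta t>\pi$.*

*Proof.* For (i), choose a great circle through the angular positions of the two points. It defines a totally geodesic submanifold of the form (2.1), to which Theorem 1 applies.

Part (ii) is the familiar time delay near a photon sphere [9], except that the sphere need not be unstable or the outermost one. Let $r_c$ be its radius, and let $U_*=\sup_{r\ge r_c}U\ge1$. By Sard's theorem there are regular values $\Omega^2$ of $U$ decreasing to $U_*$. Since $U\to\infty$ at the centre, the null geodesic with $E/L=\Omega$ has a simple turning point below $r_c$, and

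$$\Delta t\ge2\int_{r_c}^\infty\frac{\Omega\,dr}{N\sqrt{H(\Omega^2-U)}}.$$

If $U_*$ is attained, it is attained at a critical point $r_1$, where $U_*-U=O((r-r_1)^2)$. If it is not attained, then $U_*=1$ and $U_*-U=O(r^{-2})$ at infinity. In both cases the integral diverges at $\Omega^2=U_*$, so $\Delta t\to\infty$ by Fatou's lemma. ∎

Part (i) proves the first conjecture of [5]. Parts (i) and (ii) together prove the second for these spacetimes. In the presence of a horizon, the photon sphere is not needed.

For Schwarzschild-AdS with $d\ge3$ we obtain more. The function $m=-1+\mu\,x^{-(d-2)/2}$ satisfies (3.4), so Theorem 2 applies, with $\tau_\pm=\pi$. If two boundary points have angular distance $0<\theta<\pi$, every geodesic joining them lies over the same great circle. Condition (3.14) is then the complete list of space-like geodesics of Type $\mathcal C$ between them.

## 6 Discussion and final comments

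We have determined which boundary points of the quBTZ black hole are joined by real geodesics, and by how many. The answer separates three effects. The horizon guarantees that every pair of points is joined, by allowing arbitrary winding. The sign of the null curvature guarantees uniqueness in each winding class. A light ring *removes* space-like geodesics, by moving the edge of the allowed region from the boundary light cone to the bulk cone.

Some questions remain open. We have not treated extremal rotating horizons. Above the first charge threshold we prove non-uniqueness but do not count the geodesics, and Theorem 3(iii) is proved only without rotation. Our results also concern real geodesics only. Which of them contribute to a correlator or to time-like entanglement entropy, in competition with complex geodesics [4,15], is a separate question.

## Appendix A. Properties of the radial action

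We prove Lemma 1.

**(a)** At large $r$, $\sqrt{Q/H}-1/r=O(r^{-3})$, locally uniformly in $P$. At the tip $Q=O(r-r_+)$, so $\sqrt{Q/H}$ is integrable at the horizon. Hence $S$ is finite.

The condition in (2.4) is closed, so $r_t$ is upper semicontinuous. If $P_j\to P$, the non-negative functions $\mathbf 1_{r>r_t}\sqrt{Q/H}$ converge for $r>r_t(P)$, and the function belonging to $P$ vanishes for smaller $r$. Fatou's lemma on a bounded interval, with dominated convergence on the tail, gives lower semicontinuity.

For $r>L$ we have $\sqrt Q\ge1-L^2/r^2$ and $H^{-1/2}\ge r^{-1}-Cr^{-3}$. For $r<L$ the integrand in (2.5) is at least $-1/r$. Integrating gives the lower bound.

**(b)** Near a simple zero, the substitution $r=r_t(P)+z^2$ makes the integrand smooth in $P$. All $P$-derivatives of the integrand are $O(r^{-3})$ at infinity, so $S$ is smooth on $\mathcal D$. The integrand $\sqrt{Q/H}$ vanishes at $r_t$, while $\partial_EQ=2\dot t$ and $\partial_LQ=-2\dot\phi$. This gives $\nabla S=(\Delta t,-\Delta\phi)$.

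**(c)** If $P\in\mathcal P\setminus\mathcal D$, then either $r_t$ is a multiple zero of $Q$ or $P$ is the tip. In both cases $Q\to0$ and $HQ=O((r-r_t)^2)$ as $r\downarrow r_t$.

By (2.4), $\lambda P\in\mathcal P$ and $r_t(\lambda P)\ge r_t(P)$. With $\epsilon=\lambda^2-1$, the function $Q$ is replaced by $Q_\epsilon=Q-\epsilon(1-Q)$. Therefore

$$\frac{S(\lambda P)-S(P)}\epsilon\le2\int_{r_t(P)}^\infty\frac{\sqrt{\max(Q_\epsilon,0)}-\sqrt Q}{\epsilon\sqrt H}\,dr .$$

On a short interval next to $r_t$ we have $Q<1/2$. There the integrand is non-positive and converges to $-(1-Q)/(2\sqrt{HQ})$, whose integral is $-\infty$. On the rest of the range $Q$ is bounded away from zero, and for small $\epsilon$ the integrand is at most the integrable function $|1-Q|/(2\sqrt{HQ})$. Fatou's lemma completes the proof. ∎

## Appendix B. Curvature and limits of null geodesics

**Curvature.** The metric (3.1) can be written as

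$$ds^2=d\rho^2+G,\qquad d\rho=\frac{dx}{2\sqrt Z},\qquad G=(m-x)\,dt^2-2a\,dt\,d\phi+x\,d\phi^2 .$$

Here $\det G=-Z$, $\det G'=m'-1$ and $G''=m''dt^2$. For a metric of this form the mixed components of the Ricci tensor vanish, and

$$\operatorname{Ric}^A{}_B=-2\big(ZG^{-1}G'\big)'^{\,A}{}_B,\qquad \operatorname{Ric}_{\rho\rho}=-\tfrac12\partial_\rho\operatorname{tr}(G^{-1}\partial_\rho G)-\tfrac14\operatorname{tr}\big[(G^{-1}\partial_\rho G)^2\big].$$

Using $ZG^{-1}=-\operatorname{adj}G$, these become

$$\operatorname{Ric}_{AB}=2\det(G')\,G_{AB}-2ZG''_{AB},\qquad \operatorname{Ric}_{\rho\rho}=-2Z''-2\det G' .$$

Together they give $\operatorname{Ric}=-2(1-m')g+2xm''(g-e\otimes e)$, and (3.3) follows.

**Null limits.** Let $b^2=2a-m_\infty>0$. For $1<\Omega<\Omega_+$,

$$\Delta t=\int_{x_0}^\infty\frac{x\Omega-a}{Z\sqrt{R_0}}\,dx .$$

The integrand is positive. Indeed $(x\Omega-a)^2=Z+xR_0$ does not vanish on the range of integration, and $x\Omega-a>0$ at infinity.

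As $\Omega\downarrow1$ we have $x_0\to\infty$ and $(\Omega^2-1)x_0\to b^2$. Convexity of $m$ gives

$$0\ge m(x)-m(x_0)\ge m'(x_0)(x-x_0),\qquad x_0|m'(x_0)|\le2\big[m(x_0/2)-m(x_0)\big]\to0 .$$

Hence $R_0=b^2(x/x_0-1)(1+o(1))$ uniformly for $x\ge x_0$, and

$$\Delta t\to\frac1b\int_1^\infty\frac{dz}{z\sqrt{z-1}}=\frac\pi b .$$

At $\Omega=\Omega_+$ the function $R_0$ is non-negative, and its largest zero is a multiple zero outside the horizon. Fatou's lemma gives $\Delta t\to\infty$ as $\Omega\uparrow\Omega_+$. The range $\Omega<-1$ follows from $(t,a)\to(-t,-a)$.

## Appendix C. The separation of the endpoints when $m'\le0$

Let $a=0$ and $m'\le0$, without assuming (3.4). We show that every geodesic of Type $\mathcal C$ has $|\Delta t|<|\Delta\phi|$. By symmetry, take $E\ge0$ and $L>0$. Put

$$n=-m,\qquad f=x+n,\qquad X=\mathcal Kx-L^2,\qquad \chi=\phi-t .$$

Then $n$ is non-decreasing, and

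$$R=fX+xE^2,\qquad \dot\chi=\frac{(L-E)x+nL}{xf}.$$

We must show that $\Delta\chi>0$.

**Case $E\le L$.** At the turning point $Q'>0$, so (3.5) gives $\dot\chi>0$. The numerator of $\dot\chi$ is non-decreasing in $x$. Hence $\dot\chi>0$ along the whole geodesic.

**Case $E>L$.** At the turning point $f(L^2-\mathcal Kx)=xE^2$, so $f>x$ there. Thus $n>0$ along the geodesic. Regard $x$ and $n$ as independent variables, and define

$$D=Ex+Lf,\qquad Y=\frac{\sqrt R}D,\qquad \Theta=\int_0^Y\frac{dz}{1+nz^2}=\frac{\arctan(\sqrt n\,Y)}{\sqrt n}.$$

Direct expansion gives, with $B=(E+L)^2+\mathcal Kn$,

$$D^2+nR=B\,xf,\qquad D\,\partial_xR-2(E+L)R=B\big[(L-E)x+nL\big].$$

It follows that $2\sqrt R\,\partial_x\Theta=\dot\chi$. On the outgoing half of the geodesic we therefore have $d\Theta=d\chi+\partial_n\Theta\,dn$. Since $\Theta$ vanishes at the turning point,

$$\tfrac12\Delta\chi=\Theta(\infty)-\int\partial_n\Theta\,dn,\qquad \Theta(\infty)\ge0 .$$

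The function $n$ is analytic, and it is not constant because $n(x_+)<0$. It therefore suffices to prove $\partial_n\Theta<0$. We have

$$\frac{\partial_nY}Y=\frac{XD-2LR}{2RD}.$$

If $X\le0$, this is negative, and the integral form of $\Theta$ gives $\partial_n\Theta<0$.

If $X>0$, put $z=\sqrt n\,Y$. Then

$$2n^{3/2}\partial_n\Theta=\frac z{1+z^2}\Big(1+2n\frac{\partial_nY}Y\Big)-\arctan z .$$

We have $\arctan z\ge3z/(3+z^2)$, since the difference vanishes at zero and has derivative $4z^4/[(1+z^2)(3+z^2)^2]$. It is thus enough to show that

$$(XD-2LR)(3D^2+nR)<2R^2D .$$

From $R\ge fX$ we get $XD-2LR\le X(Ex-Lf)$. Using $x<f$,

$$3D^2(XD-2LR)\le3DX(E^2x^2-L^2f^2)\le3D\,(fX)(xE^2)\le\tfrac34R^2D .$$

Also $nX\le R$, so $nR(XD-2LR)\le R^2D$. The sum is at most $\frac74R^2D$, which proves the claim. ∎

## References

[1] J. Maldacena, *The large N limit of superconformal field theories and supergravity*, hep-th/9711200.

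[2] J. Louko, D. Marolf and S. F. Ross, *On geodesic propagators and black hole holography*, hep-th/0002111.

[3] S. Ryu and T. Takayanagi, *Holographic derivation of entanglement entropy from AdS/CFT*, hep-th/0603001.

[4] K. Doi, J. Harper, A. Mollabashi, T. Takayanagi and Y. Taki, *Timelike entanglement entropy*, arXiv:2302.11695.

[5] J.-H. He and R.-Q. Yang, *Geodesics connecting end points of time-like interval in asymptotically AdS spacetime*, arXiv:2408.04783.

[6] O. Lasso Andino, A. León-Arteaga and G. Ramírez-Ulloa, *Photon spheres and bulk probes in AdS₃/CFT₂: the quantum BTZ black hole*, arXiv:2603.09169.

[7] R. Emparan, A. M. Frassino and B. Way, *Quantum BTZ black hole*, arXiv:2007.15999.

[8] Y. Feng, H. Ma, R. B. Mann, Y. Xue and M. Zhang, *Quantum charged black holes*, arXiv:2404.07192; A. Climent, R. Emparan and R. A. Hennigar, *Chemical potential and charge in quantum black holes*, arXiv:2404.15148.

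[9] V. E. Hubeny, H. Liu and M. Rangamani, *Bulk-cone singularities & signatures of horizon formation in AdS/CFT*, hep-th/0610041.

[10] M. Dodelson, C. Iossa, R. Karlsson, A. Lupsasca and A. Zhiboedov, *Black hole bulk-cone singularities*, arXiv:2310.15236.

[11] G. Festuccia and H. Liu, *Excursions beyond the horizon: black hole singularities in Yang-Mills theories (I)*, hep-th/0506202.

[12] N. Engelhardt and S. Fischetti, *Surface theory: the classical, the quantum, and the holographic*, arXiv:1904.08423.

[13] V. Benci, D. Fortunato and F. Giannoni, *On the existence of multiple geodesics in static space-times*, Ann. Inst. H. Poincaré Anal. Non Linéaire 8 (1991) 79; M. Degiovanni and A. Giacomini, *Geodesical connectedness on stationary Lorentzian manifolds with nonsmooth boundary*, Nonlinear Anal. 47 (2001) 5041.

[14] R. T. Rockafellar, *Convex Analysis*, Princeton University Press (1970).

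[15] I. J. Araya, C. Esper, Y. Jia, M. Kulaxizi and A. Parnachev, *Bulkcone singularities and complex geodesics*, arXiv:2602.12893.
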